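\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\restr}{\upharpoonright}

\title{A Short Proof of the Autoreducibility Separations\\ for NP-Complete Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the autoreducibility separations of
Hitchcock and Shafei. If $\NP$ contains a p-generic set, then:
\begin{itemize}
\item For each $k\ge 2$, some set is $\NP$-complete and autoreducible under
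both $k$-T and $(k+1)$-tt reductions, yet has no $k$-tt autoreduction and no
$(k-1)$-T autoreduction.
\item Some set is $\NP$-complete and autoreducible under tt reductions, yet has
no btt autoreduction.
\end{itemize}
If $\NP\cap\coNP$ contains a p-generic set, then also:
\begin{itemize}
\item For each $k\ge 2$, some set is $\NP$-complete and autoreducible under
$k$-tt reductions, yet has no $(k-1)$-T autoreduction.
\end{itemize}
All of these statements follow from one diagonalization with three cases. The
proof works directly from the definition of genericity.
\end{abstract}

\section{Introduction}

A set is autoreducible if each bit of its characteristic sequence can be
computed from the other bits. The notion is due to Trakhtenbrot \cite{Tra70},
and its polynomial-time version to Ambos-Spies \cite{Amb84}. Buhrman, Fortnow,
van Melkebeek, and Torenvliet \cite{BFMT00} showed that complexity classes can
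be told apart by asking whether their complete sets are autoreducible.

For $\NP$ the answer is known at both ends of the range of reducibilities.
Turing-complete sets have Turing autoreductions \cite{BF92}, and nontrivial
many-one complete sets have many-one autoreductions \cite{GOPSZ07}. For the
reducibilities in between, there are unconditional separations in $\EXP$
\cite{BFMT00} and in $\NEXP$ \cite{NS14}.

Such separations in $\NP$ would imply $\mathrm{P}\ne\NP$. Hitchcock and Shafei
\cite{HS} obtained them from the \emph{Genericity Hypothesis}
\cite{AFH87,AB00}, which asserts that some set in $\NP$ is p-generic, and from
the same assertion for $\NP\cap\coNP$. Their main result consists of the four
statements in Table~\ref{table:results}. We reprove all four, with the same
hypotheses and parameters.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
p-generic set in & $\mathcal S$ & $\calR$ & range & proved in\\
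\hline\hline
$\NP$ & $k$-T & $k$-tt, $(k-1)$-T & $k\ge2$ & Theorem \ref{th:bounded}\\ \hline
$\NP$ & $k$-tt & $(k-1)$-tt, $(k-2)$-T & $k\ge3$ & Corollary \ref{co:tt}\\ \hline
$\NP$ & tt & btt & & Theorem \ref{th:btt}\\ \hline
$\NP\cap\coNP$ & $k$-tt & $(k-1)$-T & $k\ge2$ & Theorem \ref{th:conp}\\ \hline
\end{tabular}
\caption{In each row, one set is $\mathcal S$-complete for $\NP$ and
$\mathcal S$-autoreducible, and is not $\calR$-autoreducible for any listed
$\calR$.}
\label{table:results}
\end{table}

To our knowledge, the only earlier proof is that of \cite{HS}. It analyzes the
sets that Lutz and Mayordomo \cite{LM96} and Ambos-Spies and Bentzien
\cite{AB00} used to separate completeness notions. The separation of 2-T from
2-tt takes about forty subcases. Two more diagonalizations handle $k\ge3$, and
two more handle the autoreducibility results under the stronger hypothesis. The
separation of tt from btt combines infinitely many sets, by means of computable
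presentations and a diagonalization lemma from \cite{AB00}.

We keep the basic method of \cite{LM96,AB00,HS}. Each bit of $\SAT$ is coded,
together with some generic bits, in a block of strings. To defeat a reduction,
one guesses the answers to its long queries and uses genericity to make the
guesses true. The savings come from changing the sets in three ways.
\begin{enumerate}
\item We store extra generic bits at the strings $0^n$, outside all blocks, and
diagonalize only there. The autoreduction then has no block of its own to
consult, and $k=2$ needs no special treatment. Keeping $0^n$ out of the coding
region is a device used for larger classes in \cite{BFMT00}.
\item We use a block in which $q$ queries can be controlled by fixing at most
$q+1$ generic bits, however wide the block is. To separate tt from btt it is
then enough to let the width grow.
\item The set for the stronger hypothesis can be read off from the same blocks,
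so it needs no new diagonalization.
\end{enumerate}
For $k=2$ our blocks are those of Lutz and Mayordomo, and the blocks in
Section~\ref{sec:stronger} are those of Hitchcock and Shafei. The statements in
Table~\ref{table:results} assert that certain sets exist. We prove them with our
own witnesses and make no claim about the particular sets analyzed in \cite{HS}.

Section~\ref{sec:prelim} gives the definitions and proves two standard lemmas.
Section~\ref{sec:genericity} contains the diagonalization and the first three
rows of the table, and Section~\ref{sec:stronger} derives the fourth.
Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Binary strings are ordered by length and then lexicographically. For a set $X$,
we write $X[y]$ for its characteristic bit at $y$, and $X\restr y$ for the
sequence of its bits at the strings before $y$. Thus $X\restr 0^n$ describes $X$
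on the strings shorter than $n$. Exhaustive search computes $\SAT[v]$ in time
$2^{O(|v|)}$.

Reductions are polynomial-time oracle machines \cite{LLS75}. A tt reduction is
\emph{nonadaptive}: it writes all its queries before receiving an answer. A
$k$-T reduction asks at most $k$ queries, a $k$-tt reduction is a nonadaptive
$k$-T reduction, and btt means $k$-tt for some constant $k$. An
\emph{autoreduction} reduces a set to itself without querying its input. We may
assume that a machine obeys its restrictions with every oracle, by making it
halt and reject whenever it is about to break one.

The positive half of each separation comes from padding, as in
\cite[Lemma 2.1]{HS}.

\begin{lemma}\label{le:pad}
Let $\calR$ be one of the reducibilities above and let $X\in\NP$. If $\SAT$ has
an $\calR$-reduction to $X$ whose queries are longer than its input, then $X$ is
$\calR$-complete for $\NP$ and $\calR$-autoreducible.
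\end{lemma}
\begin{proof}
By padding, every set in $\NP$ has a many-one reduction $r$ to $\SAT$ with
$|r(x)|\ge|x|$. Composing gives an $\calR$-reduction to $X$ whose queries are
longer than $x$. For the set $X$ itself, this is an autoreduction.
\end{proof}

A \emph{simple extension function} is a partial function $f$ from strings to
bits whose domain and values are computable in polynomial time. On input
$G\restr y$, this allows time $2^{O(|y|)}$. The function is \emph{dense along}
$G$ if $f(G\restr y)$ is defined for infinitely many $y$. A set $G$ is
\emph{p-generic} if for every such $f$ dense along $G$, there is a $y$ with
$f(G\restr y)=G[y]$.

Genericity lets us prescribe a bounded number of bits at once. This fact and
its method of proof are standard; see \cite{ANT96,AB00} and
\cite[Lemma 2.2]{HS}. We include the proof. A \emph{requirement} is a condition
of the form $G[y]=b$.

\begin{lemma}\label{le:force}
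Let $G$ be p-generic and let $\ell$ be a constant. For each large $n$, let $L_n$
be a list of at most $\ell$ requirements on distinct strings of length at least
$n$. Suppose that from $G\restr0^n$ we can compute the strings of $L_n$ in time
$2^{O(n)}$, and the bit required at each such string $y$ in time $2^{O(|y|)}$.
Then $G$ satisfies all of $L_n$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Sort each list by its strings. Suppose that $G$ violates $L_n$ for all large
$n$, and let $j(n)\le\ell$ be the position of the first violation. Put
$j=\limsup_n j(n)$, and choose $n_0$ so that $j(n)\le j$ for all $n\ge n_0$.

To compute $f(G\restr y)$, look for the least $n$ with $n_0\le n\le|y|$ such
that $y$ is the $j$th string of $L_n$ and $G$ satisfies the first $j-1$
requirements of $L_n$. If there is one, output the bit that $L_n$ requires at
$y$. Otherwise leave $f$ undefined. This uses only bits of $G\restr y$ and takes
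time $2^{O(|y|)}$. With a clock enforcing this bound on all other inputs, $f$ is
a simple extension function.

Each of the infinitely many $n\ge n_0$ with $j(n)=j$ supplies a string $y$ of
length at least $n$ at which $f(G\restr y)$ is defined. So $f$ is dense along
$G$. But any $n$ found by the search has $j(n)\ge j$, and hence $j(n)=j$.
Therefore $f(G\restr y)\ne G[y]$ whenever it is defined, which contradicts
genericity.
\end{proof}

\section{Separations Under the Genericity Hypothesis}\label{sec:genericity}

The first theorem covers all the bounded-query separations under this
hypothesis.

\begin{theorem}\label{th:bounded}
Suppose that $\NP$ contains a p-generic set. For each $k\ge2$ there is a set
that is
\begin{itemize}
\item complete for $\NP$ and autoreducible under $k$-T reductions,
\item complete for $\NP$ and autoreducible under $(k+1)$-tt reductions, and
\item neither $k$-tt-autoreducible nor $(k-1)$-T-autoreducible.
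\end{itemize}
\end{theorem}

We first give the construction and the one lemma on which all the separations
rest. Fix a p-generic set $G\in\NP$ and a \emph{width} $k$, which is either a
constant $k\ge2$ or the function $k=|v|+2$. The \emph{block} of a string $v$
consists of the strings
\[
v_i=1^{i+1}0^{k-i}v\qquad(0\le i\le k).
\]
Their common length $|v|+k+1$ is the \emph{length of the block}. It determines
$|v|$ and $k$, so the blocks are disjoint and easy to recognize. No block
meets $0^*$. When $v$ is understood, write
\[
s=\SAT[v],\qquad g_i=G[v_i]\quad(0<i<k),\qquad u=g_1\vee\dots\vee g_{k-1}.
\]
Define $A$ by
\begin{equation}\label{eq:A}
A[v_0]=u,\qquad A[v_i]=s\wedge g_i\quad(0<i<k),\qquad A[v_k]=s\vee u,\qquad
A[0^n]=G[0^n],
\end{equation}
with all other strings outside $A$. Each bit of $A$ is a combination, by
$\wedge$ and $\vee$, of linearly many bits of $G$ and $\SAT$. Hence $A\in\NP$.
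The block of $v$ reveals $\SAT[v]$ through
\begin{equation}\label{eq:decode}
s=\begin{cases}
A[v_k] & \text{if } A[v_0]=0,\\
A[v_1]\vee\dots\vee A[v_{k-1}] & \text{if } A[v_0]=1.
\end{cases}
\end{equation}
This takes at most $k$ adaptive queries, or $k+1$ nonadaptive ones, all longer
than $v$. The lemma shows that a machine asking less of each block cannot
compute $G[0^n]$. We say that a computation \emph{omits} a string if it does
not query it.

\begin{lemma}\label{le:main}
Let $M$ be a polynomial-time oracle machine that asks at most $q$ queries, where
$q$ is a constant. Suppose that for all large $n$ and every oracle, $M$ on input
$0^n$ omits $0^n$, and either
\begin{enumerate}[\rm(a)]
\item it omits at least one of $v_0,\dots,v_{k-1}$ in each block of length at
least $n$, or
\item $M$ is nonadaptive and omits at least one of $v_0,\dots,v_k$ in each such
block.
\end{enumerate}
Then $M^A(0^n)\ne G[0^n]$ for infinitely many $n$.
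\end{lemma}
\begin{proof}
Fix a large $n$, and call a string or block \emph{long} if its length is at
least $n$.

\emph{The simulation.} Run $M$ on $0^n$. Answer each query shorter than $n$
correctly according to $A$. By \eqref{eq:A}, this can be done from $G\restr0^n$
in time $2^{O(n)}$, since all strings in a block have the same length. For a
long query, guess the answer $1$ if it has the form $v_0$ or $v_k$, and guess
$0$ otherwise. There is one exception. If $M$ is nonadaptive, we know its
queries in advance, and if they include all of $v_0,\dots,v_{k-1}$, we guess $0$
for $v_0$. Let $c$ be the output of this run.

\emph{The requirements.} We list requirements on $G$ that make every guess
correct. For each long query $0^m$, require $G[0^m]=0$. Other queries outside
the blocks are not in $A$ and need no requirement. Each long block that is
queried falls under one of three cases.
\begin{enumerate}
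\item \emph{Some $v_j$ with $0<j<k$ is omitted.} Require $g_j=1$ for the least
such $j$, and $g_i=0$ for each queried $v_i$ with $0<i<k$. Then $u=1$, so
$A[v_0]=A[v_k]=1$, and $A[v_i]=0$ for those $i$.
\item \emph{All of $v_1,\dots,v_{k-1}$ are queried, and $v_0$ is omitted.}
Require $g_i=1-s$ for $0<i<k$. Then $A[v_i]=s\wedge(1-s)=0$ for these $i$, and
$A[v_k]=s\vee(1-s)=1$.
\item \emph{All of $v_0,\dots,v_{k-1}$ are queried.} Here (a) fails, so (b)
holds. Thus $v_k$ is omitted and the exception applies. Require $g_i=0$ for
$0<i<k$. Then $A[v_0]=\dots=A[v_{k-1}]=0$.
\end{enumerate}
Finally, require $G[0^n]=1-c$. Call the resulting list $L_n$. If $G$ satisfies
$L_n$, then every answer in the simulation agrees with $A$, and so
$M^A(0^n)=c\ne G[0^n]$.

\emph{Applying genericity.} The list concerns only $0^n$, queried strings, and
at most one further string in each queried block. It therefore has at most
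$2q+1$ entries. Its strings are long, and they are distinct because $0^n$ is
omitted. The simulation finds them, together with $c$, in time $2^{O(n)}$. The
only required bit that can take longer is $1-\SAT[v]$ in case 2. It is required
at a string $v_i$ longer than $v$, so it is computable in time $2^{O(|v_i|)}$.
By Lemma~\ref{le:force}, $G$ satisfies $L_n$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
Take $A$ with constant width $k$. The first two properties follow from
\eqref{eq:decode} and Lemma~\ref{le:pad}. An autoreduction of $A$ computes
$A[0^n]=G[0^n]$ for every $n$ while omitting $0^n$. A $(k-1)$-T autoreduction
would satisfy (a), and a $k$-tt autoreduction would satisfy (b). By
Lemma~\ref{le:main}, neither exists.
\end{proof}

Replacing $k$ by $k-1$ gives the second row of Table~\ref{table:results}.

\begin{corollary}\label{co:tt}
Suppose that $\NP$ contains a p-generic set. For each $k\ge3$, some
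$k$-tt-complete set for $\NP$ is $k$-tt-autoreducible, but is neither
$(k-1)$-tt-autoreducible nor $(k-2)$-T-autoreducible.
\end{corollary}

For the third row we let the width grow.

\begin{theorem}\label{th:btt}
Suppose that $\NP$ contains a p-generic set. Then some tt-complete set for $\NP$
is tt-autoreducible but not btt-autoreducible.
\end{theorem}
\begin{proof}
Take $A$ with width $k=|v|+2$. It is tt-complete and tt-autoreducible by
\eqref{eq:decode} and Lemma~\ref{le:pad}. A block now has length $2k-1$, so
every block of length at least $n$ has $k>n/2$. An autoreduction with $q$
queries would therefore satisfy (a) for all $n\ge2q$, contrary to
Lemma~\ref{le:main}.
\end{proof}

\section{Separations Under the Stronger Hypothesis}\label{sec:stronger}

When $G$ is also in $\coNP$, the two bits $u$ and $s\vee u$ can be replaced by
the single bit $s\wedge\neg u$. This saves one nonadaptive query.

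\begin{theorem}\label{th:conp}
Suppose that $\NP\cap\coNP$ contains a p-generic set. For each $k\ge2$, some
$k$-tt-complete set for $\NP$ is $k$-tt-autoreducible but not
$(k-1)$-T-autoreducible.
\end{theorem}
\begin{proof}
Build $A$ with constant width $k$ from a p-generic $G\in\NP\cap\coNP$. Let $B$
agree with $A$, except that in every block
\[
B[v_0]=A[v_k]\wedge\neg A[v_0]=s\wedge\neg u,\qquad B[v_k]=0.
\]
Since $G\in\NP\cap\coNP$, we have $B\in\NP$. Also
$s=B[v_0]\vee\dots\vee B[v_{k-1}]$, so $B$ is $k$-tt-complete and
$k$-tt-autoreducible by Lemma~\ref{le:pad}.

Suppose that $M$ is a $(k-1)$-T autoreduction of $B$. Let $M'$ simulate $M$ with
oracle $A$. It answers a query $v_0$ by asking both $v_0$ and $v_k$, answers a
query $v_k$ with $0$, and passes on every other query. Then $M'$ asks at most
$2(k-1)$ queries, and on input $0^n$ it omits $0^n$. Among $v_0,\dots,v_{k-1}$
it asks only the strings that $M$ asks, so it satisfies (a). But
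$(M')^A(0^n)=B[0^n]=G[0^n]$ for all $n$, contrary to Lemma~\ref{le:main}.
\end{proof}

The corresponding separations of completeness notions, due to
\cite{LM96,AB00} and \cite[Section 4]{HS}, follow as well.

\begin{corollary}
In each row of Table~\ref{table:results}, the hypothesis also gives an
$\mathcal S$-complete set for $\NP$ that is not $\calR$-complete for any listed
$\calR$.
\end{corollary}
\begin{proof}
Let $X$ be the set constructed for that row. Then $X\setminus0^*$ is still
$\mathcal S$-complete, because our reductions from $\SAT$ query only blocks.
Suppose that the $\NP$ set $G\cap0^*$ had an $\calR$-reduction to
$X\setminus0^*$. By answering its own queries in $0^*$ with $0$, this reduction
would compute $G[0^n]$ from $X$ while omitting $0^n$. That is the only property
of an $\calR$-autoreduction used in the proofs above, so the same contradiction
results.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

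Two questions left open in \cite{HS} are not settled by this proof.

Does the Genericity Hypothesis alone separate $k$-tt-autoreducibility from
$(k-1)$-T-autoreducibility for $\NP$-complete sets? We use the stronger
hypothesis at only one point, to place the bit $s\wedge\neg u$ in $\NP$. Without
it, we write that bit as the difference of the two $\NP$ bits $s\vee u$ and $u$,
which costs one more query.

Does a hypothesis of this kind give a Turing-complete set for $\NP$ with no tt
autoreduction? Our blocks may have unbounded width, but Lemma~\ref{le:force}
meets only a bounded number of requirements at a time, so the argument does not
apply to machines with an unbounded number of queries.

\end{document}
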